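# A Wronskian proof of the Chen–Donaldson–Sun compactness theorem for cone angles less than 2π

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that conical Kähler–Einstein Fano manifolds whose cone angles stay below 2π subconverge to a klt pair with a weak conical Kähler–Einstein metric. The main difficulty in earlier proofs is to cut off the singular set of a tangent cone with small energy. We give an explicit cut-off: a truncation of the double logarithm of the Wronskian of $n+1$ holomorphic sections. It requires no stratification of the singular set, no estimate of its codimension, and no local volume estimate for the divisors.

## 1. Introduction

### The theorem

Write $dd^c=\sqrt{-1}\,\partial\bar\partial$. A Hermitian metric $h$ on $K^{-1}$ has a curvature form $\omega_h$ and a volume form $\Omega_h$. In local coordinates, if $|\partial_1\wedge\dots\wedge\partial_n|_h^2=e^{-\varphi}$, then
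$$\omega_h=dd^c\varphi,\qquad \Omega_h=e^{-\varphi}dV,\qquad dV=(\sqrt{-1})^{n^2}dz\wedge d\bar z .$$

A *$\mathbb Q$-Fano variety* is a normal projective variety $W$ with klt singularities and $-K_W$ ample and $\mathbb Q$-Cartier. Let $W_0$ be its smooth locus. Let $S$ be a nonzero section of $K_{W_0}^{-\lambda}$, and let $\Delta$ be the closure of its divisor.

Following [CDS2], the pair $(W,(1-\beta)\Delta)$ is *KLT* if $|S|_h^{2\beta-2}\Omega_h$ has finite mass, where $h$ is any metric on $K_W^{-1}$ that is continuous on $W$. Such an $h$ is a *weak conical Kähler–Einstein metric* if it is smooth on $W_0\setminus\Delta$ and satisfies there
$$\omega_h^n=|S|_h^{2\beta-2}\,\Omega_h. \tag{1}$$

**Theorem** ([CDS2, Theorem 1]). *Let $X_i$ be $n$-dimensional Fano manifolds with fixed Hilbert polynomial $P(k)=\chi(K_{X_i}^{-k})$. Let $D_i\in|-\lambda K_{X_i}|$ be smooth divisors, for a fixed integer $\lambda\ge0$. If $\lambda>0$, let $\beta_i\in(0,1)$ converge to $\beta$, with $1-\lambda^{-1}<\beta<1$. Let $\omega_i$ be Kähler–Einstein metrics with cone angle $2\pi\beta_i$ along $D_i$. Then there are a $\mathbb Q$-Fano variety $W$ and a Weil divisor $\Delta$ such that:*

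1. *$(W,(1-\beta)\Delta)$ is KLT.*
2. *$(W,\Delta,\beta)$ has a weak conical Kähler–Einstein metric.*
3. *For some $m$, along a subsequence, the complete linear systems $|-mK_{X_i}|$ and $|-mK_W|$ give embeddings $T_i:X_i\to\mathbb P^N$ and $W\subset\mathbb P^N$ with $T_i(X_i)\to W$ as projective varieties and $T_i(D_i)\to\Delta$ as cycles.*

The proof also shows that $W$ is homeomorphic to the Gromov–Hausdorff limit. When $\lambda=0$ the divisors are empty and the angles play no role, so we set $\beta_i=\beta=1/2$. We do not treat the separate regularity statement [CDS2, Theorem 2].

### Earlier proofs

Donaldson and Sun [DS] treated smooth Kähler–Einstein metrics. Their method needs cut-off functions of small energy around the singular set of each tangent cone. In their setting that set has real codimension four. With cone angles it can have codimension two, and a dimension bound no longer suffices.

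There are two established ways to construct the cut-offs.

* **Analyse the codimension-two stratum.** Chen, Donaldson and Sun [CDS2, §§2.5–2.8] start from the Kähler stratification of the singular set. They build holomorphic charts near points with tangent cone $\mathbb C_\gamma\times\mathbb C^{n-1}$ and compute the multiplicity of $D_i$ there. They then prove upper and lower local volume bounds for $D_i$ and finish with a covering argument. Tian [T2] and Tian–Wang [TW] also analyse this stratum, as does the recent work of Karmakar [K].
* **Use the Minkowski estimate of Cheeger–Jiang–Naber** [CJN]. Liu and Székelyhidi [LS] do this in proving a more general theorem under a lower Ricci bound. It is the shortest route on the page, but it rests on the neck decomposition theory of [CJN]. The appendix of [LS] avoids [CJN] by following the first route.

Chen and Wang [CW] obtain the underlying Bergman kernel estimate from their compactness theory for Kähler–Ricci flows.

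### What is new

Section 3 replaces both routes by a direct argument. Let $J$ be the Wronskian of $n+1$ holomorphic sections. Nonnegative Ricci curvature has two consequences.

* Where $|J|\ge\delta$, a ball of definite size has almost Euclidean volume. So $|J|$ tends to zero at the singular set.
* The function $\log\log(C/|J|)$ has locally bounded Dirichlet energy.

Truncating this function gives the cut-offs. One smooth point suffices to make $J\not\equiv0$, so the argument needs no complex structure across the singular set. It treats all singular points at once.

The same tool shortens the rest of the proof. The cut-offs identify the limiting section ring with the ring of bounded holomorphic sections on the regular set, which is plainly normal. The first consequence above also gives smoothness of the limit metric on $W_0\setminus\Delta$, without Evans–Krylov estimates.

### Borrowed ideas

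Peak sections at a smooth point are due to Tian [T1]. The Gaussian section and the treatment of holonomy in §4 are from [DS]. The use of Hurwitz's theorem in §6 is from [CDS2]. All three are reproved here.

That Lipschitz harmonic functions force splitting goes back to [CCM]. The link between vanishing Jacobians and metric singularities appears in [LS, §4], where it is used after the algebraic structure has been constructed. Double-logarithmic cut-offs around analytic sets are classical.

## 2. Background

Discard finitely many $i$, so that for $\lambda>0$ the $\beta_i$ lie in a compact subinterval of $(1-\lambda^{-1},1)$. Write $\omega_i=\omega_{h_i}$ and $D_i=\operatorname{div}S_i$. After multiplying $h_i$ and $S_i$ by constants, the Kähler–Einstein equation reads
$$\omega_i^n=|S_i|^{2\beta_i-2}\,\Omega_{h_i},\qquad \|S_i\|=1. \tag{2}$$
Throughout, $\|\cdot\|$ is the $L^2$ norm.

Let $\mathcal F$ be the family of all rescalings
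$$(M,D,\omega,L)=(X_i,\,D_i,\,k\omega_i,\,K_{X_i}^{-k}),\qquad k=1,2,\dots$$
Off $D$ these metrics are Einstein, with constant in $(0,1]$. Constants in estimates on $M$ are independent of $M\in\mathcal F$. Let $\Theta(x,r)$ be the volume of $B(x,r)$ divided by that of the Euclidean $r$-ball in $\mathbb R^{2n}$.

Besides Hörmander's estimate and textbook algebraic geometry, we use the following results.

**(A) Smoothing** [CDS1, Theorem 1.1 and §2]. Each $h_i$ is a limit of smooth Hermitian metrics whose curvature forms are Kähler with $\mathrm{Ric}\ge0$. The convergence is uniform on $X_i$ and $C^3_{\rm loc}$ off $D_i$. The distance functions converge uniformly and the volume forms converge in $L^1$. The diameters are bounded independently of $i$.

The total volume is fixed by $P$. So, by Bishop–Gromov, on every $M\in\mathcal F$ the function $\Theta(x,r)\le 1$ is nonincreasing in $r$, and
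$$\Theta(x,r)\ge\kappa>0\qquad(r\le1). \tag{3}$$

**(B) Limits** [Co, CC2]. Pointed sequences in $\mathcal F$ subconverge in the Gromov–Hausdorff sense. We call the limits *limit spaces*. Volume measures and volumes of balls converge. In a limit space, $\lim_{r\to0}\Theta(z,r)=1$ almost everywhere, and tangent cones are metric cones. By a diagonal argument, limits of limit spaces, in particular tangent cones, are again limit spaces.

**(C) Almost splitting** [CC1, Co]; see also [CN, §1.1]. For each $\varepsilon>0$ there is $\eta>0$ with the following property. Suppose that $u:B(x,r)\to\mathbb R^{2n}$ is harmonic, on a complete $2n$-manifold with $\mathrm{Ric}\ge0$, and that for all $a,b$
$$|\nabla u_a|\le1+\eta,\qquad \operatorname{avg}_{B(x,r)}\Big(|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|^2+r^2|\nabla^2u_a|^2\Big)\le\eta .$$
Then $\Theta(x,r/10)\ge1-\varepsilon$.

**(D) Anderson's theorem** [A]. There is $\varepsilon_0(n)>0$ with the following property. Suppose that a ball $B(x,2r)$, $r\le1$, is smooth and Einstein with constant in $[0,1]$. Suppose also that $\Theta(y,r')>1-\varepsilon_0$ for all $y\in B(x,r)$ and $r'\le r$. Then there are harmonic coordinates on $B(x,c(n)r)$ in which the metric has scale-invariant bounds of all orders.

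**(E) Analysis under $\mathrm{Ric}\ge0$** [Bu, Li]. On a ball $B=B(x,r)$ in a complete manifold with $\mathrm{Ric}\ge0$, we have the Poincaré inequality
$$\int_B|f-\operatorname{avg}_Bf|^2\le C(n)r^2\int_B|\nabla f|^2 .$$
We also have the mean value inequality: if $f\ge0$ and $\Delta f\ge-ar^{-2}f$, then $f(x)\le C(n,a)\operatorname{avg}_Bf$.

### The regular set

Decrease $\varepsilon_0$ so that $\beta_i<1-\varepsilon_0$ for all $i$. This is where the hypothesis $\beta<1$ enters. For a limit space $Z$, put
$$R=R(Z)=\{z:\Theta(z,r)>1-\varepsilon_0\text{ for some }r>0\}.$$
By (B), $R$ is open and has full measure, so it is dense. It is unchanged by rescaling.

**Lemma 1.** *Let $M_j\in\mathcal F$ converge to $Z$. Then $R$ is a Kähler–Einstein manifold, and it carries a Hermitian holomorphic line bundle $L$ whose curvature is the Kähler form. Along a subsequence the convergence is smooth on $R$, in the following sense. Each $U\Subset R$ embeds in $M_j\setminus D_j$ for large $j$, compatibly with the Gromov–Hausdorff approximations. The embeddings lift to unitary bundle maps under which metrics, complex structures and connections converge smoothly.*

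*The same holds if the $M_j$ are limit spaces, with $R(M_j)$ in place of $M_j\setminus D_j$.*

*Proof.* Let $x_j\to z\in R$. By volume convergence there is $r>0$ such that, for large $j$, $\Theta(y,r)>1-\varepsilon_0$ for all $y$ in a ball of fixed radius about $x_j$. At a point of the divisor the volume density equals the cone angle divided by $2\pi$, which is less than $1-\varepsilon_0$. By monotonicity the ball misses $D_j$. If $M_j$ is a limit space, the ball lies in $R(M_j)$ by definition.

Now (D) bounds the metrics. The complex structures are parallel. The connections have curvature $\omega$, so in radial gauges they are bounded with all derivatives. Apply Arzelà–Ascoli. ∎

### Holomorphic sections

**Lemma 2.** *Let $M\in\mathcal F$.*

*(a) For $s\in H^0(M,L)$ we have $|s|+|\nabla s|\le C\|s\|$, and $|s|$ is $C\|s\|$-Lipschitz.*

*(b) If $\sigma$ is a Lipschitz section of $L$ with compact support in $M\setminus D$, its $L^2$ distance from $H^0(M,L)$ is at most $C\|\bar\partial\sigma\|$.*

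*Proof.* By (A) we may assume that the metric is smooth with $\mathrm{Ric}\ge0$. The Bochner formulas give
$$\Delta|s|^2\ge-C|s|^2,\qquad \Delta|\nabla s|^2\ge-C|\nabla s|^2,\qquad \|\nabla s\|\le C\|s\|.$$
So (a) follows from (E) and (3). Part (b) is Hörmander's estimate, since $L\otimes K^{-1}$ has curvature $\omega+\mathrm{Ric}\ge\omega$. ∎

Let $M_j\to Z$, and let $\sigma$ be a compactly supported Lipschitz section of $L^k$ on $R$. Move it to $M_j$ by Lemma 1 and project it to $H^0(M_j,L^k)$. The projections are bounded in $L^2$. By Lemma 2, applied to $k\omega$, a subsequence converges smoothly on $R$ to a holomorphic section $s$ with
$$\|s-\sigma\|\le Ck^{-1/2}\|\bar\partial\sigma\|. \tag{4}$$

## 3. The Wronskian and the cut-off functions

The *Wronskian* of $s_0,\dots,s_n\in H^0(M,L)$ is
$$J=\sum_{a=0}^n(-1)^as_a\,\nabla s_0\wedge\dots\wedge\widehat{\nabla s_a}\wedge\dots\wedge\nabla s_n
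=s_0^{n+1}\,d\Big(\frac{s_1}{s_0}\Big)\wedge\dots\wedge d\Big(\frac{s_n}{s_0}\Big).$$
It is a holomorphic section of $K\otimes L^{n+1}$, alternating in the $s_a$. We measure the factor $K$ with the Kähler metric.

Assume that $\|s_a\|<1$ for all $a$. By Lemma 2, $|J|\le C_0$ for a uniform constant $C_0$. Set
$$v=\log\Big(1+\log\frac{C_0}{|J|}\Big)\in[0,\infty].$$

**Lemma 3.** *(a) For each $\delta>0$ there is $r_\delta>0$, independent of $M$ and the $s_a$, such that*
$$x\in M\setminus D,\quad |J(x)|\ge\delta\quad\Longrightarrow\quad\Theta(x,r_\delta)\ge1-\varepsilon_0/2 .$$

*(b) On any ball of radius $\varrho$, the integral of $|\nabla v|^2$ over $\{J\ne0\}\setminus D$ is at most $C(\varrho)$.*

*Proof.* By (A), and Fatou's lemma for (b), we may assume that the metric is smooth with $\mathrm{Ric}\ge0$.

**(a)** Here $c,C,r_0$ are positive constants that may depend on $\delta$, and $B_r=B(x,r)$.

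By Lemma 2, $|s_a(x)|\ge c$ for some $a$, and we may take $a=0$. Then $|s_0|\ge c/2$ on a ball $B_{r_0}$ with $r_0\le1$. On this ball the holomorphic map $F=(s_1/s_0,\dots,s_n/s_0)$ satisfies
$$|dF|\le C,\qquad |dF_1\wedge\dots\wedge dF_n|(x)\ge c .$$
Regard $F$ as a harmonic map to $\mathbb R^{2n}$.

*Step 1: the Hessian is small at a definite scale.* Let $w=\sup_{B_{r_0}}|dF|^2-|dF|^2\ge0$. Bochner's formula gives $\Delta w\le-2|\nabla dF|^2$. Put $I(r)=r^{-2n}\int_{B_r}w$ and $d_x=d(x,\cdot)$. The Laplacian comparison $\Delta(d_x^2/2)\le2n$ gives, for almost every $r<r_0$,
$$
\begin{aligned}
r^{2n+1}I'(r)&=r\int_{\partial B_r}w-2n\int_{B_r}w\ \le\ \int_{B_r}\langle\nabla (d_x^2/2),\nabla w\rangle\\
&=\frac12\int_{B_r}(r^2-d_x^2)\,\Delta w\ \le\ -\frac34r^2\int_{B_{r/2}}|\nabla dF|^2 .
\end{aligned}
$$
Since $0\le I\le C$, integrating and using (3) yields
$$\int_0^{r_0/2}\Big(r^2\operatorname{avg}_{B_r}|\nabla dF|^2\Big)\frac{dr}r\le C .$$
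So for each $\eta>0$ there is a radius $r$, with $0<r_1(\delta,\eta)\le r\le r_0/2$, such that
$$r^2\operatorname{avg}_{B_r}|\nabla dF|^2\le\eta .$$

*Step 2: $F$ is nondegenerate at that scale.* Let $G$ be the Gram matrix of the gradients of the $2n$ real components of $F$. Let $\bar G$ be its average over $B_r$. The Poincaré inequality gives $\operatorname{avg}_{B_r}|G-\bar G|^2\le C\eta$.

Up to a dimensional constant, $\det G=|\alpha|^4$, where $\alpha=dF_1\wedge\dots\wedge dF_n$. This function is subharmonic, because $dd^c\log|\alpha|^2\ge\mathrm{Ric}\ge0$. By the mean value inequality,
$$c\le\det G(x)\le C\operatorname{avg}_{B_r}\det G\le C\det\bar G+C\sqrt\eta .$$
As $\bar G$ is bounded, for small $\eta$ its eigenvalues lie between positive constants independent of $\eta$.

*Step 3: splitting.* The harmonic map $u=\bar G^{-1/2}F$ satisfies the integral condition in (C), with $C\eta$ in place of $\eta$. The functions $(|\nabla u_a|^2-1)_+$ are subharmonic, with average at most $C\sqrt\eta$ on $B_r$. So $|\nabla u_a|^2\le1+C\sqrt\eta$ on $B_{r/2}$.

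For $\eta$ small, (C) gives $\Theta(x,r/20)\ge1-\varepsilon_0/2$. By monotonicity we can take $r_\delta=r_1/20$.

**(b)** Let $f=e^v=1+\log(C_0/|J|)\ge1$. Where $J\ne0$ we have $dd^c\log|J|^2=\mathrm{Ric}-(n+1)\omega$, so $\Delta f\le n(n+1)$.

Let $\psi$ be a Lipschitz function and $t>1$. Multiply this inequality by $\psi^2(1/f-1/t)_+$, which vanishes near $\{J=0\}$, and integrate by parts:
$$\int_{\{f<t\}}\psi^2|\nabla v|^2\le n(n+1)\int\psi^2+2\int_{\{f<t\}}|\psi|\,|\nabla\psi|\,|\nabla v| .$$
Absorbing the last term and letting $t\to\infty$ gives
$$\int_{\{J\neq0\}}\psi^2|\nabla v|^2\le2n(n+1)\int\psi^2+4\int|\nabla\psi|^2 .$$
Take for $\psi$ a standard cut-off of the distance function. ∎

**Proposition 4.** *Let $Z$ be any limit space. Then $R$ is connected. Moreover there are locally Lipschitz functions $\chi_t:R\to[0,1]$, whose supports are closed in $Z$, such that as $t\to\infty$*
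$$\chi_t\to1\ \text{ almost everywhere},\qquad \int_{R\cap B}|\nabla\chi_t|^2\to0\ \text{ for every ball }B .$$

*Proof.* Write $Z=\lim M_j$, fix $q\in R$, and let $R_0$ be the component of $R$ containing $q$.

*A nonzero Wronskian.* Choose holomorphic coordinates $z_1,\dots,z_n$ centred at $q$. Choose a holomorphic frame $\mathbf e$ of $L$ with $-\log|\mathbf e|^2=|z|^2/2+O(|z|^3)$. Let $\theta$ be a bump function with small support, equal to $1$ near $q$. Put $z_0=1$ and
$$\sigma_a=\theta z_a\mathbf e^k,\qquad 0\le a\le n .$$
Then $\|\bar\partial\sigma_a\|\le Ce^{-ck}$. By (4) there are sections $s_a=f_a\mathbf e^k$ with $\|s_a-\sigma_a\|\le Ce^{-ck}$, which are limits of $L^2$-bounded sequences $s_{a,j}\in H^0(M_j,L^k)$.

On the ball $|z|<k^{-1/2}$ we have $|\mathbf e^k|\ge c$. Cauchy's estimates on this ball show that the 1-jet of $f_a-z_a$ at $q$ tends to $0$ as $k\to\infty$. So for some fixed large $k$, the Wronskian $J$ of the $s_a$ is nonzero at $q$.

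The proposition is invariant under rescaling, so we may assume $k=1$. After multiplying the sections by a constant, we may also assume $\|s_{a,j}\|<1$.

*The cut-offs.* Define $v$ from $J$ as before, and set
$$\chi_t=(1-v/t)_+\ \text{ on }R_0,\qquad \chi_t=0\ \text{ on }R\setminus R_0 .$$
On the support of $\chi_t$ we have $|J|>\delta$ for some $\delta=\delta(t)>0$. By Lemma 3(a) and volume convergence, $\Theta(z,r_\delta)\ge1-\varepsilon_0/2$ on this support, and hence on its closure in $Z$. That closure therefore lies in $R$, so the support is closed in $Z$.

Lemma 3(b) gives $\int_{R\cap B}|\nabla\chi_t|^2\le C(B)/t^2$. Since $J$ is holomorphic and not identically zero on $R_0$, the functions $\chi_t$ tend almost everywhere to the indicator function of $R_0$.

The support of $\chi_t$ meets each closed ball in a compact subset of $R$. So we can move $\chi_t$ to the smoothings of $M_j$ and apply the Poincaré inequality there. In the limit,
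$$\int_B|\chi_t-\operatorname{avg}_B\chi_t|^2\le C(B)/t^2 .$$
Thus the indicator function of $R_0$ is almost everywhere constant on every ball. Hence $R=R_0$. ∎

## 4. Sections on the limit

From now on $Z$ is the compact limit of a subsequence of the $(X_i,\omega_i)$, and $L$ is the limit of the $K_{X_i}^{-1}$. For $k\ge1$, let $H_k$ be the space of **bounded holomorphic sections of $L^k$ on $R$**. Put $H_0=\mathbb C$.

**Proposition 5.** *Along a subsequence, for every $k\geq 1$, suitable orthonormal bases of $H^0(X_i,K_{X_i}^{-k})$ converge smoothly on $R$ to an orthonormal basis of $H_k$. In particular $\dim H_k=P(k)$. The pointwise norms of convergent sequences of sections converge uniformly to Lipschitz functions on $Z$, and Lemma 2(a) holds for $H_k$ in the metric $k\omega$.*

*Proof.* By Kodaira vanishing, $h^0(K_{X_i}^{-k})=P(k)$. By Lemma 2(a) and a diagonal argument, orthonormal bases subconverge as stated. The limits are orthonormal because the sections are uniformly bounded and $R$ has full measure. Let $H_k'\subset H_k$ be their span.

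Let $s\in H_k$. Then $\chi_ts$ has compact support in $R$ and tends to $s$ in $L^2$. By (4), its distance from $H_k'$ is at most $C\sup|s|\,\|\nabla\chi_t\|$, which tends to $0$. So $s\in H_k'$. ∎

**Proposition 6.** *For each $p\in Z$ there are arbitrarily large $l$ and sections $s\in H_l$ with*
$$\sup_Z\Big|\,|s|-e^{-l\,d(p,\cdot)^2/4}\Big|<\frac14 .$$

*Proof.* Choose integers $l_j\to\infty$ such that $(Z,l_j\omega,L^{l_j},p)$ converges, as in Lemma 1, to a tangent cone $(Y,\omega_Y,L_Y)$. Let $r$ be the distance from the vertex.

The set $R(Y)$ is invariant under dilations. On it the cone structure gives $\nabla^2(r^2/2)=g_Y$, so $\omega_Y=dd^c(r^2/2)$. Let $E$ be $L_Y$ with its metric multiplied by $e^{r^2/2}$. Then $E$ is flat.

Let $0<\eta<1$. The constants $C$ below do not depend on $\eta$. Multiply the function $\chi_t$ that Proposition 4 gives for $Y$ by a radial cut-off at a large radius, and then take $t$ large. This gives a Lipschitz function $\chi$ with compact support in $R(Y)$, with $0\le\chi\le1$ and
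$$\int_{R(Y)}\big(|\nabla\chi|^2+(1-\chi)^2\big)e^{-r^2/2}\le\eta^2 .$$

Cover the support of $\chi$ by finitely many convex balls carrying parallel unit frames $\mathbf e_a$ of $E$. Fix a subordinate partition of unity $\theta_a$. The transition functions are finitely many constants in $U(1)$. By Dirichlet's approximation theorem, their $k$-th powers are all as close to $1$ as we wish for some $k\ge1$. So we can choose $k$ such that the section $\tau=\sum\theta_a\mathbf e_a^k$ of $E^k$ satisfies
$$\big||\tau|-1\big|+|\nabla\tau|\le\eta\quad\text{on }\operatorname{supp}\chi .$$

Let $\Phi$ be the dilation by $\sqrt k$. It is an isometry from $k\omega_Y$ to $\omega_Y$. Parallel transport along rays identifies $\Phi^*E$ with $E$ as flat unitary bundles. Hence $\sigma=\Phi^*(\chi\tau)$ is a section of $L_Y^k$. The operator $\bar\partial$ is the $(0,1)$-part of the flat connection, and $\int_Y e^{-r^2/2}\le(2\pi)^n$. So, in the metrics of $L_Y^k$ and $k\omega_Y$,
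$$\|\bar\partial\sigma\|+\big\|\,|\sigma|-e^{-kr^2/4}\big\|\le C\eta .$$

Move $\sigma$ to $Z$ for large $j$. Put $l=kl_j$ and $\gamma=e^{-l\,d(p,\cdot)^2/4}$, and work in the metric $l\omega$. By volume convergence, with $\Theta\le1$ controlling the tail of $\gamma$, we still have
$$\|\bar\partial\sigma\|+\big\|\,|\sigma|-\gamma\big\|\le C\eta .$$
By (4) there is $s\in H_l$ with $\big\|\,|s|-\gamma\big\|\le C\eta$.

In particular $\|s\|\le C$, so $|s|-\gamma$ is $C$-Lipschitz. If its absolute value reached $1/4$, it would be at least $1/8$ on a ball of definite radius. By (3) this is impossible for small $\eta$. ∎

## 5. The variety $W$

By Proposition 6, each point of $Z$ has a neighbourhood on which some section has positive norm. Take a finite subcover and raise the sections to suitable powers. This gives $m_0$ such that $H_{m_0}$ has no common zero on $Z$. By Proposition 5, $K_{X_i}^{-m_0}$ is then base point free for large $i$.

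Set
$$A=\bigoplus_{k\ge0}H_{km_0}.$$

**Proposition 7.** *$A$ is a finitely generated normal domain.*

*Proof.* It is a domain because $R$ is connected.

*Normality.* The integral closure of a graded domain is graded. So consider a quotient of homogeneous elements that is integral over $A$. It is a meromorphic section on $R$ satisfying a homogeneous monic equation with bounded coefficients. It is therefore bounded, hence holomorphic, and so lies in $A$. (In degree zero the coefficients are constants, so the element is constant.)

*Finite generation.* The map from $Z$ to projective space defined by $H_{m_0}$ is Lipschitz. By (3), its image has Hausdorff dimension at most $2n$. Projecting repeatedly from points outside the image, we find $t_0,\dots,t_n\in H_{m_0}$ with no common zero on $Z$.

Choose sections $t_{a,i}\to t_a$ on $X_i$. For large $i$ we have $\sum_a|t_{a,i}|^2\ge c>0$. By ampleness, these sections define finite maps $\pi_i:X_i\to\mathbb P^n$. Their degree $d=m_0^nc_1(X_i)^n$ is independent of $i$.

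Let $s\in H_{km_0}$ and choose $s_i\to s$. The characteristic polynomial of $s_i$ with respect to $\pi_i$ gives an identity
$$s_i^d+\sum_{\nu=1}^d b_{\nu,i}(t_{0,i},\dots,t_{n,i})\,s_i^{d-\nu}=0,$$
where $b_{\nu,i}$ is a homogeneous polynomial of degree $\nu k$. Up to sign, its values are the elementary symmetric functions of the values of $s_i$ on the fibres of $\pi_i$. Since $|s_i|\le C$ and $\sum_a|t_{a,i}|^2\ge c$, the $b_{\nu,i}$ are uniformly bounded on the unit sphere. Passing to a limit, $s$ satisfies a monic equation of degree $d$ over $A'=\mathbb C[t_0,\dots,t_n]$.

Any finitely many homogeneous elements of $A$ can be brought to the same degree by multiplying by powers of a nonzero $t_a$. A generic linear combination of them is then a primitive element for the field they generate over $\operatorname{Frac}A'$. Hence $[\operatorname{Frac}A:\operatorname{Frac}A']\le d$. By finiteness of integral closure, $A$ is a finite $A'$-module. ∎

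Choose a multiple $m\ge(n+2)m_0$ of $m_0$ such that the ring $\bigoplus_kH_{km}$ is generated by $H_m$. This ring is again normal. Let $s_0,\dots,s_N$ be the basis of $H_m$ from Proposition 5, and put
$$W=\operatorname{Proj}\bigoplus_kH_{km}\subset\mathbb P^N,\qquad \rho=\sum_a|s_a|^2 .$$
Then $W$ is a normal variety with Hilbert polynomial $P(mk)$, and $H^0(W,\mathcal O(1))=H_m$. The function $\rho$ is continuous and positive on $Z$.

Since $K_{X_i}^{-m_0}$ is ample and base point free, $K_{X_i}^{-m}$ is very ample, by Kodaira vanishing and Castelnuovo–Mumford regularity [La, §1.8]. So the orthonormal bases $s_{a,i}\to s_a$ define embeddings $T_i:X_i\to\mathbb P^N$.

By Lemma 2(a) and the positivity of $\rho$, the $T_i$ are uniformly Lipschitz. They therefore converge to a continuous map $T:Z\to W$, equal to $[s_0:\dots:s_N]$ on $R$.

**Proposition 8.** *$T_i(X_i)\to W$ in the Hilbert scheme, and $T$ is a homeomorphism.*

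*Proof.* Let $W'$ be any subsequential limit in the Hilbert scheme. For large $k$, each form of degree $k$ in the ideal of $W'$ is a limit of forms vanishing on $T_i(X_i)$. It therefore vanishes on $T(R)$, and so lies in the ideal of $W$. Thus $W\subset W'$. The Hilbert polynomials agree, so $W=W'$. In particular $T_i(X_i)\to W$ as cycles and as compact sets, and $T$ is onto.

Suppose that $T(p)=T(q)$ with $p\ne q$. Proposition 6, with $l$ large, gives $s\in H_l$ with $|s|(p)>|s|(q)$. Now $s^m$ is a form of degree $l$ in the $s_a$, so $|s|^{2m}/\rho^l$ factors through $T$. Hence $\rho(p)>\rho(q)$. By symmetry $\rho(q)>\rho(p)$, a contradiction. So $T$ is a continuous bijection between compact Hausdorff spaces. ∎

From now on we identify $Z$ with $W$ by $T$.

## 6. The divisor and the metric

Along a subsequence, $S_i$ converges to an element of $H_\lambda$ of norm one. Since $R$ is connected and dense, the uniform limit of the functions $|S_i|$ does not vanish identically on any nonempty open subset of $Z$.

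### Local limits

Let $w\in W_0$. Reorder the homogeneous coordinates $x_a$ so that $x_0(w)\neq0$ and the functions $z_a=x_a/x_0$, $1\le a\le n$, are local coordinates on $W$.

A flat family is smooth near a smooth point of a fibre. So near $w$ the $T_i(X_i)$ are graphs over a fixed ball $B\subset\mathbb C^n$, and they converge to the graph $W$. We use $z$ as a coordinate on all of them. After shrinking $B$, the functions $|s_{0,i}|$ converge uniformly on $B$ to $|s_0|\ge c>0$.

Put $\mathbf e=\partial_1\wedge\dots\wedge\partial_n$ and write
$$|\mathbf e|^2_{h_i}=e^{-\varphi_i},\qquad s_{0,i}=g_i^{-m}\mathbf e^m,\qquad S_i=f_i\,\mathbf e^\lambda .$$
Here $f_i$ and $g_i$ are holomorphic, and $g_i$ has no zeros. By (2),
$$|g_i|^2\,|s_{0,i}|^{2/m}\,dV=e^{-\varphi_i}dV=|S_i|^{2-2\beta_i}\,\omega_i^n . \tag{5}$$

The integral of the right side over $B$ is bounded above. Its integral over $\frac12B$ is bounded below by a positive constant. Indeed, $T_i$ is uniformly Lipschitz, so $\frac12B$ contains a metric ball of fixed radius, and $\lim|S_i|$ is not identically zero on the limit of these balls.

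By the theorems of Montel and Hurwitz, a subsequence of the $g_i$ converges locally uniformly to a holomorphic function $g$ without zeros. By (5), $\varphi_i$ converges locally uniformly to a continuous function $\varphi$. Since $|f_i|^2=|S_i|^2e^{\lambda\varphi_i}$, a subsequence of the $f_i$ converges to a holomorphic function $f\not\equiv0$.

### Global objects

Cover $W_0$ by countably many such charts and take a diagonal subsequence. The coordinate changes converge, so the local limits patch together. On $W_0$ they define:

* an isomorphism $\mathcal O(1)\cong K_{W_0}^{-m}$, given by $x_0\mapsto g^{-m}\mathbf e^m$;
* a metric $h$ on $K_{W_0}^{-1}$, given by $|\mathbf e|_h^2=e^{-\varphi}$;
* a nonzero holomorphic section $S=f\,\mathbf e^\lambda$ of $K_{W_0}^{-\lambda}$.

Thus $K_W^{-m}$ extends to the line bundle $\mathcal O_W(1)$, and $W$ is embedded by the complete system $|-mK_W|$. By normality, $S^m$ extends to a section of $\mathcal O_W(\lambda)$. The metric $h^m$ is $\rho$ times the Fubini–Study metric on $\mathcal O(1)$, so **$h$ is continuous on $W$**.

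Let $\Delta$ be the closure of $\operatorname{div}S$. The cycles $T_i(D_i)$ have fixed degree, so a subsequence converges to an $(n-1)$-cycle in $W$. In each chart $\operatorname{div}f_i\to\operatorname{div}f$, so this cycle agrees with $\Delta$ on $W_0$. Since $W$ is normal, $W\setminus W_0$ has codimension at least two and contains no component of the cycle. Hence $T_i(D_i)\to\Delta$. Together with Proposition 8, this proves assertion 3.

### Smoothness and the equation

Let $b$ be a point of $W_0\setminus\Delta$, lying in one of the charts. For large $i$, the point $b_i\in X_i$ with the same coordinates lies off $D_i$.

The Wronskian of $s_{0,i},\dots,s_{n,i}$ is $J_i=s_{0,i}^{n+1}\,dz_1\wedge\dots\wedge dz_n$. By (5), in the metric $m\omega_i$,
$$|J_i|^2=c_{n,m}\,|s_{0,i}|^{2n+2}\,\frac{dV}{\omega_i^n}
=c_{n,m}\,|s_{0,i}|^{2n+2}\,e^{\varphi_i}\,|S_i|^{2-2\beta_i}.$$
At $b_i$ this has a positive limit. Lemma 3(a), applied to the sections $s_{a,i}/2$, and volume convergence show that $b\in R$.

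So $T$ restricts to a holomorphic bijection from an open subset of $R$ onto the manifold $W_0\setminus\Delta$. Such a map is biholomorphic. On $R$, the functions $s_{a,i}/s_{0,i}$ and $|s_{0,i}|^2$ converge smoothly wherever $s_0\neq0$. It follows from (5) that $\varphi_i\to\varphi$ smoothly off $\Delta$.

Hence $h$ is smooth on $W_0\setminus\Delta$, and $\omega_h$ is the limit Kähler metric there. Equation (2) passes to the limit and gives (1).

### The klt property

By (1),
$$\int_{W_0\setminus\Delta}|S|_h^{2\beta-2}\,\Omega_h=\int_{W_0\setminus\Delta}\omega_h^n\le n!\operatorname{vol}(Z)<\infty .$$
So $(W,(1-\beta)\Delta)$ is KLT, and $h$ is a weak conical Kähler–Einstein metric. These are assertions 1 and 2.

Finally, $|S|_h$ is bounded, so $\Omega_h$ also has finite mass. For a normal $\mathbb Q$-Gorenstein variety this is equivalent to having klt singularities [EGZ, Lemma 6.4]. Therefore $W$ is $\mathbb Q$-Fano, and the theorem is proved. ∎
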